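\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage{fullpage}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage{hyperref}

\declaretheorem[name=Theorem,numberwithin=section]{thm}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ZZZ}{\mathcal{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\Mrt}{\mathcal{M}^{\mathrm{rt}}}
\newcommand{\Mgnb}{\overline{\mathcal{M}}_{g,n}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Eff}{\overline{\operatorname{Eff}}}
\newcommand{\dd}{\underline{d}}

\title{The theta divisor and the effective cone of $\overline{\mathcal{M}}_{g,n}$}
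\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, using only the classical geometry of the Jacobian, of Mullane's theorem that strata of meromorphic differentials yield infinitely many rigid and extremal divisors in $\overline{\mathcal{M}}_{g,n}$ when $g\geq 2$ and $n\geq g+1$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Prescribing the zeros and poles of a differential on a curve $C$ of genus $g$ amounts to imposing an equation in the Jacobian of $C$. If $g-1$ simple zeros are left free, the equation says that a line bundle of degree $g-1$ lies on the theta divisor. The resulting loci of pointed curves can therefore be studied in two ways: by degenerating the differential, or by mapping to the Jacobian. We take the second route to determine their position in the pseudo-effective cone $\Eff(\Mgnb)$.

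Several families of extremal rays of this cone come from such equations. Farkas and Verra~\cite{FarkasVerra} showed that the divisor in $\Mb_{g,g}$ contracted by the map to the universal Picard variety is extremal. Chen and Coskun~\cite{ChenCoskun} obtained infinitely many extremal divisors in $\Mb_{1,n}$ for $n\geq 3$ from the group law. Mullane~\cite{Mullane} then found infinitely many in every genus $g\geq2$ for $n\geq g+1$, and extended his argument to $k$-differentials in~\cite{MullaneK}. He later proved that the cone is not polyhedral for all $g,n\geq 2$ by studying the dual cone of curves~\cite{MullaneNP}; that method does not address the extremality of the divisors considered here.

A \emph{signature} is a tuple $\kappa=(k_1,\dots,k_m)$ of non-zero integers with sum $2g-2$, as in~\cite[\S2.1]{Mullane}. It is \emph{meromorphic} if some entry is negative. For a meromorphic signature of length $m=n+g-1$ set
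\begin{equation*}
D^n_\kappa=\overline{\Bigl\{[C,p_1,\dots,p_n]\in\M_{g,n}\ \Big|\ \sum_{i=1}^m k_ip_i\sim K_C\text{ for some }[C,p_1,\dots,p_m]\in\M_{g,m}\Bigr\}}\subset\Mgnb .
\end{equation*}
An effective divisor $D$ is \emph{extremal} if its class spans an extremal ray of the pseudo-effective cone, and \emph{rigid} if $h^0(mD)=1$ for all $m\geq1$. Our purpose is to reprove the following.

\begin{restatable}{thm}{extremal}
\label{thm:extremal}
\textup{(Mullane)} Let $g\geq2$ and $\dd=(d_1,d_2,d_3,1^{g-2})$, where $d_1,d_2,d_3$ are non-zero integers with $d_1+d_2+d_3=1$ and $\sum_{d_i<0}d_i\leq-2$. Then $D^{g+1}_{\dd,1^{g-1}}$ is a rigid and extremal prime divisor in $\Mb_{g,g+1}$, and so is its preimage in $\Mgnb$ for every $n\geq g+1$. These divisors span infinitely many rays, so $\Eff(\Mgnb)$ is not rational polyhedral.
\end{restatable}

The proof in~\cite{Mullane} constructs a moving curve from an auxiliary stratum and shows that it has degree zero on the divisor. It then specialises this curve to the sum of a covering curve and a curve in the boundary. Identifying the limit, and showing that the boundary curve meets the divisor, both require the global residue condition of~\cite{BCGGM}. Irreducibility of the divisor is taken from Boissy's classification of the components of the strata~\cite{Boissy}.

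Our proof uses none of these ingredients and no divisor class formula. As in the work of M\"uller~\cite{Muller} and Grushevsky and Zakharov~\cite{GruZak}, we view $D=D^{g+1}_{\dd,1^{g-1}}$ as part of the pullback of the universal theta divisor $\Theta$ under
\begin{equation*}
F:[C,p_1,\dots,p_{g+1}]\longmapsto \bigl[C,\OO_C(d_1p_1+d_2p_2+d_3p_3+p_4+\dots+p_{g+1})\bigr].
\end{equation*}
Since $d_1+d_2+d_3=1$, the pullback also contains the boundary divisor on which $p_1,p_2,p_3$ have collided. A tangent space computation on a fixed smooth curve shows that the general fibre of $F|_D$ meets this boundary divisor (Proposition~\ref{prop:collide}). This fibre is Mullane's covering curve. It has degree zero on $F^*\Theta$, and so it has negative degree on $D$. The irreducibility of $D$ is also proved on a fixed smooth curve (Proposition~\ref{prop:irreducible}).

The effective cone of a Mori dream space is rational polyhedral~\cite{HuKeel}. Hence, as observed in~\cite{Mullane}, the theorem has the following consequence in genus two.

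\begin{cor}
If $n\geq3$, then $\Mb_{2,n}$ fails to be a Mori dream space.
\end{cor}

\section{Preliminaries}
We work over $\CC$ with coarse moduli spaces. Throughout, $C$ is a smooth projective curve of genus $g\geq2$, and $\Delta_{ij}$ is the diagonal $p_i=p_j$ in any power of $C$.

\subsection{Classical results}
We use the following four facts.
\begin{enumerate}
\item[(A)] A local complete intersection is reduced if it is generically smooth, and normal if it is smooth in codimension one (Serre's criteria).
\item[(B)] Let $h:V\to W$ be a surjective morphism of irreducible projective varieties with $\dim W\geq2$. The preimage of a general hyperplane section of $W$ is irreducible, and the preimage of any effective ample divisor is connected~\cite[Theorems 3.3.1 and 3.3.3]{Lazarsfeld}.
\item[(C)] For general $C$, the variety $I\subset C^{2g-2}$ of ordered reduced canonical divisors is irreducible. For $g\geq3$ this says that the hyperplane sections of the canonical curve have full symmetric monodromy~\cite[Chapter III, \S1]{ACGH}. For $g=2$, $I$ is isomorphic to an open subset of $C$.
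\item[(D)] The difference map $C^2\to\Pic^0(C)$, $(p,q)\mapsto\OO_C(p-q)$, has the diagonal as its fibre over the origin, and its other fibres are finite. Indeed, they have at most two points because $C$ has at most one $g^1_2$.
\end{enumerate}

\subsection{Weighted Abel--Jacobi maps}
For a tuple $\mu=(m_1,\dots,m_r)$ of non-zero integers with sum $e$, let
\begin{equation*}
\sigma_\mu:C^r\longrightarrow\Pic^e(C),\qquad (p_1,\dots,p_r)\longmapsto\OO_C\Bigl(\sum m_ip_i\Bigr).
\end{equation*}
Let $\Sigma_r\subset C^r$ be the closed set of tuples whose entries are all zeros of a single non-zero holomorphic differential.

\begin{lem}\label{lem:AJ}
The map $\sigma_\mu$ is smooth outside $\Sigma_r$, and $\dim\Sigma_r\leq g-1$. Consequently:
\begin{enumerate}
\item[(i)] if $r\geq g$, then $\sigma_\mu$ is surjective;
\item[(ii)] if $r=2g-1$, then every fibre has dimension at most $g-1$;
\item[(iii)] if $r\geq 2g$, then every fibre is a reduced local complete intersection of pure dimension $r-g$.
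\end{enumerate}
\end{lem}

\begin{proof}
The differential of $\sigma_\mu$ sends a tangent vector $(v_1,\dots,v_r)$ to the linear form
\begin{equation}\label{eq:differential}
\omega\longmapsto\sum m_i\,\omega(v_i)\qquad\text{on }H^0(C,K_C).
\end{equation}
It is therefore surjective outside $\Sigma_r$. Each member of $|K_C|\cong\PP^{g-1}$ supports only finitely many tuples, so $\dim\Sigma_r\leq g-1$. This gives (i) and (ii). A fibre is locally cut out by $g$ equations, so in case (iii) its components have dimension at least $r-g\geq g$. None of them lies in $\Sigma_r$, and (A) applies.
\end{proof}

\subsection{The universal theta divisor}
Fix $\dd$ as in Theorem~\ref{thm:extremal}, and write $\kappa=(k_1,\dots,k_{2g})=(\dd,1^{g-1})$ and $D=D^{g+1}_\kappa$. The hypothesis excludes the permutations of $(1,1,-1)$, so at most one of $d_1,d_2,d_3$ equals $1$. After relabelling we assume
\begin{equation}\label{eq:weights}
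d_1,d_2\notin\{0,1\},\qquad d_3\neq0 .
\end{equation}

Let $P$ be the moduli space of pairs $[C,L]$ with $C$ smooth and $L\in\Pic^{g-1}(C)$, and let $\Theta\subset P$ be the irreducible divisor where $h^0(L)>0$. Like $\Mgnb$, the space $P$ has finite quotient singularities, so it is normal and $\QQ$-factorial. The fibre $\Theta_C\subset\Pic^{g-1}(C)$ is ample.

Let $\Mrt_{g,n}\subset\Mgnb$ be the open set of curves with rational tails, that is, the preimage of $\M_g$. Contracting the tails and applying $\sigma_{\dd}$ defines a morphism
\begin{equation*}
F:\Mrt_{g,g+1}\longrightarrow P .
\end{equation*}
It is proper because its source is proper over $\M_g$.

\section{Divisors from meromorphic differentials}
For a fixed curve $C$, consider
\begin{equation*}
Y=\sigma_\kappa^{-1}(K_C)\subset C^{2g},\qquad Z=\sigma_{\dd}^{-1}(\Theta_C)\subset C^{g+1},
\end{equation*}
where $Y$ is the scheme-theoretic fibre. By Lemma~\ref{lem:AJ}, $Y$ is reduced of pure dimension $g$ and $Z$ is a divisor. By Riemann--Roch, forgetting the last $g-1$ points maps $Y$ onto $Z$. The points of $Y$ with distinct coordinates are those that appear in the definition of $D$. The key observation is that their first three coordinates can collide.

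\begin{prop}\label{prop:collide}
Let $x+p_4+\dots+p_{2g}$ be a reduced canonical divisor on $C$. Then $t=(x,x,x,p_4,\dots,p_{2g})$ is a limit of points of $Y$ with distinct coordinates.
\end{prop}

\begin{proof}
We have $t\in Y$ because $d_1+d_2+d_3=1$, and the only diagonals through $t$ are $\Delta_{12}$, $\Delta_{13}$ and $\Delta_{23}$. Take $0\neq v\in T_xC$. By~\eqref{eq:differential}, the vector
\begin{equation*}
(d_3v,\,0,\,-d_1v,\,0,\dots,0)
\end{equation*}
lies in the Zariski tangent space $T_tY$. It is not tangent to $\Delta_{12}$. As $Y$ is reduced, some component $Y'$ of $Y$ through $t$ is not contained in $\Delta_{12}$.

The set $Y\cap\Delta_{13}$ is a fibre of $\sigma_\mu$ for $\mu=(1-d_2,d_2,1^{2g-3})$, whose entries are non-zero by~\eqref{eq:weights}. By Lemma~\ref{lem:AJ}(ii) it has dimension less than $g$, so it does not contain $Y'$. The same holds for $\Delta_{23}$. Thus $Y'$ lies in no diagonal.
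\end{proof}

The next proposition replaces the appeal to the classification of components of strata.

\begin{prop}\label{prop:irreducible}
$D$ is a prime divisor, and $D\cap\M_{g,g+1}=F^{-1}(\Theta)\cap\M_{g,g+1}$.
\end{prop}

\begin{proof}
Let $C$ be general, and put $Y^\circ=Y\setminus\Delta_{12}$ and $Z^\circ=Z\setminus\Delta_{12}$.

\smallskip
\emph{Step 1: $Y^\circ$ is normal.} By Lemma~\ref{lem:AJ} and (A), it is enough that $\dim(Y^\circ\cap\Sigma_{2g})\leq g-2$. This holds if a general canonical divisor $z_1+\dots+z_{2g-2}$ supports no point of $Y^\circ$. Suppose that it supports a point $(p_1,\dots,p_{2g})\in Y^\circ$, and collect terms to write $\sum k_ip_i=\sum m_jz_j$.

Only finitely many vectors $(m_j)$ can arise in this way. Since the divisor is general, (C) shows that $\sum m_jz_j\sim K_C$ holds on all of $I$. Exchanging $z_j$ with $z_l$ and subtracting gives $(m_j-m_l)(z_j-z_l)\sim0$ on $I$. By (D) the class of $z_j-z_l$ takes infinitely many values, so $m_j=m_l$. Hence every $m_j$ equals $1$.

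Thus the $2g$ points $p_i$ occupy all $2g-2$ positions $z_j$, with total weight $1$ at each. By~\eqref{eq:weights} neither $p_1$ nor $p_2$ is alone in its position. As $p_1\neq p_2$, counting shows that each shares its position with exactly one other $p_i$. One of these two partners has index $i\geq4$, and so has weight $1$. This forces $d_1=0$ or $d_2=0$, a contradiction.

\smallskip
\emph{Step 2: $Z^\circ$ is connected.} Let $\Gamma\subset C^2$ be the preimage of a general hyperplane section of $\Pic^0(C)$ under the difference map. By (B) and (D), $\Gamma$ is an irreducible curve that misses the diagonal and meets every other irreducible curve in $C^2$. So $V=\Gamma\times C^{g-1}$ is disjoint from $\Delta_{12}$. Moreover $V$ meets every closed irreducible subvariety of $C^{g+1}$ that is not contained in $\Delta_{12}$ and on which $(p_1,p_2)$ is not constant.

This applies to the component of the fibre of $\sigma_{\dd}$ through a general point of $C^{g+1}$. Indeed, there $\sigma_{\dd}$ is \'etale in the last $g$ coordinates by Lemma~\ref{lem:AJ}, so the component is a curve on which $p_1$ varies. Hence $V$ maps onto $\Pic^{g-1}(C)$, and $Z\cap V$ is connected by (B). It also applies to every component of $Z$ other than $\Delta_{12}$, since these are divisors. So every component of $Z^\circ$ meets the connected subset $Z\cap V$ of $Z^\circ$.

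\smallskip
\emph{Step 3: conclusion.} Let $S_{g-1}$ permute the last $g-1$ coordinates of $Y^\circ$. The map $Y^\circ/S_{g-1}\to Z^\circ$ is proper and surjective, and its fibres are the projective spaces $|K_C-\sum_{i\leq g+1}k_ip_i|$. So $Y^\circ/S_{g-1}$ is connected by Step 2 and normal by Step 1, and hence irreducible. The points with distinct coordinates form an open subset, which is non-empty by Proposition~\ref{prop:collide}. Therefore $Z^\circ$ is irreducible, and the images of these points are dense in it.

Now let $\ZZZ=F^{-1}(\Theta)\cap\M_{g,g+1}$, which contains $D\cap\M_{g,g+1}$. It has pure codimension one and contains no fibre of $\M_{g,g+1}\to\M_g$, by Lemma~\ref{lem:AJ}(i). So each of its components dominates $\M_g$. We have just seen that its general fibre over $\M_g$ is irreducible and contained in $D$. Hence $\ZZZ$ is irreducible and equals $D\cap\M_{g,g+1}$.
\end{proof}

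\section{Negative curves and the effective cone of $\Mgnb$}
A component of a connected reducible fibre on a surface has negative self-intersection. We need the following higher-dimensional form of this lemma of Zariski. It is a variant of the negativity of Nakayama's divisors of insufficient fibre type (see \cite[Chapter III, \S5]{Nakayama} and \cite[\S2]{Lai}), combined with the criterion of~\cite[Lemma 4.1]{ChenCoskun}. We include the proof.

\begin{lem}\label{lem:Zariski}
Let $X$ be a normal $\QQ$-factorial projective variety and $f:X^\circ\to W$ a proper morphism from an open subset of $X$. Let $T$ be an effective $\QQ$-Cartier divisor on $W$ not containing $f(X^\circ)$, and let $E\subset X$ be the closure of an irreducible component $E^\circ$ of $f^{-1}(T)$. Suppose that the general fibre of $E^\circ\to f(E^\circ)$ meets another component of $f^{-1}(T)$. Then $E$ is rigid and extremal, and no other prime divisor spans the same ray.
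\end{lem}

\begin{proof}
By generic flatness, the general fibres $G$ of $E^\circ\to f(E^\circ)$ are numerically equivalent complete cycles of some pure dimension $r$. Any given prime divisor $E'\neq E$ meets a general $G$ in dimension less than $r$, since $\dim (E\cap E')<\dim E$. In particular the hypothesis forces $r\geq1$. Let $H$ be ample on $X$ and put $B=H^{r-1}\cdot G$. Then $B\cdot E'\geq0$ for every prime divisor $E'\neq E$, with strict inequality if $E'$ meets the general $G$.

Write the closure of $f^*T$ as $aE+R$, where $a>0$ and $R$ is effective and does not contain $E$. As $f$ is constant on $G$, we have $B\cdot(aE+R)=0$. By hypothesis $B\cdot R>0$, so
\begin{equation*}
B\cdot E<0 .
\end{equation*}
In particular no other prime divisor spans the ray of $E$.

Let $N$ be the closed cone spanned by the other prime divisors. Since $\Eff(X)$ contains no line, $\RR_{\geq0}E+N$ is closed, and so equals $\Eff(X)$. Suppose $E\equiv cE+\nu$ with $\nu\in N$. Intersecting with $B$ gives $c\geq1$, and then $(c-1)E+\nu\equiv0$ gives $c=1$ and $\nu=0$. Applied to a decomposition of $E$ into pseudo-effective classes, this proves extremality. Applied to $\frac1m$ times a member of $|mE|$, it proves rigidity.
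\end{proof}

\extremal*

\begin{proof}
Let $\Delta=\Delta_{0:\{1,2,3\}}\subset\Mb_{g,g+1}$ be the boundary divisor whose general member carries $p_1,p_2,p_3$ on a rational tail, attached to $C$ at a point $x$. As $d_1+d_2+d_3=1$, the map $F$ sends this pointed curve to $[C,L]$ with
\begin{equation*}
L=\OO_C(x+p_4+\dots+p_{g+1}).
\end{equation*}
Together with Proposition~\ref{prop:irreducible}, this shows that $\Delta$ and $D$ restrict to two distinct components of $F^{-1}(\Theta)$.

A general point of $\Theta$ is such a pair $[C,L]$, with the $g-1$ points $x,p_4,\dots,p_{g+1}$ general. These points extend to a canonical divisor $x+p_4+\dots+p_{2g}$. It is reduced, because the non-reduced canonical divisors form a family of dimension at most $g-2$. By Proposition~\ref{prop:collide}, $D$ contains a family of pointed curves, with $C$ fixed, whose marked points tend to $(x,x,x,p_4,\dots,p_{g+1})$. Its stable limit is a point of $D\cap\Delta$ lying over $[C,L]$. So $D$ dominates $\Theta$ and its general fibre meets $\Delta$. By Lemma~\ref{lem:Zariski}, $D$ is rigid and extremal.

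For $n>g+1$, let $\varphi:\Mgnb\to\Mb_{g,g+1}$ forget the extra points. It is flat as a map of stacks and has irreducible fibres over $\M_{g,g+1}$, so $\varphi^{-1}(D)$ is a prime divisor. Its general fibre over $\Theta$ meets $\varphi^{-1}(\Delta)$, so Lemma~\ref{lem:Zariski} applies to $F\circ\varphi$ as well.

By the last assertion of the lemma, it remains to find infinitely many distinct divisors $D$. For a prime number $\ell$, let $D_\ell$ be the one with $(d_1,d_2,d_3)=(\ell,-\ell,1)$. By the Riemann existence theorem there is a cover $C\to\PP^1$ of degree $\ell$ whose branch cycles are an $\ell$-cycle, its inverse, and $2g$ copies of one transposition. Then $C$ has genus $g$. If $p_1,p_2$ lie over the first two branch points, then $\eta=\OO_C(p_1-p_2)$ has order $\ell$. For a prime $\ell'\neq\ell$ we have $h^0(K_C\otimes\eta^{-\ell'})=g-1$, so for general $p_3,\dots,p_{g+1}$,
\begin{equation*}
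h^0\bigl(\eta^{\ell'}(p_3+\dots+p_{g+1})\bigr)=h^0\bigl(K_C\otimes\eta^{-\ell'}(-p_3-\dots-p_{g+1})\bigr)=0 .
\end{equation*}
By Proposition~\ref{prop:irreducible}, $[C,p_1,\dots,p_{g+1}]$ lies in $D_\ell$ but not in $D_{\ell'}$. So the $D_\ell$ are pairwise distinct, as are their preimages in $\Mgnb$.
\end{proof}

We close with two further uses of the same map.

\begin{rem}
One may collide more than three points. Let $\dd=(d_1,\dots,d_s,1^{g-2})$ with $s\geq4$ and non-zero $d_i$ of sum $1$, and define $F$, $Y$ and $Z$ as before. Now $\dim Y\geq g+1$, so $Y$ is normal by Lemma~\ref{lem:AJ} and (A), while $Z$ is connected by (B). As in Step 3, $Z$ is irreducible. It is not a diagonal, since it has positive degree on every factor of $C^{s+g-2}$. So its points with $p_1=\dots=p_s$ are limits of points with distinct coordinates. Lemma~\ref{lem:Zariski}, with $\Delta_{0:\{1,\dots,s\}}$ as the second component, shows that the closure of $F^{-1}(\Theta)\cap\M_{g,s+g-2}$ is rigid and extremal.
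\end{rem}

\begin{rem}
Let $\kappa$ be any meromorphic signature of length $n+g-1$ with $n\geq g+1$. The weights $k_1,\dots,k_n$ map $\Mrt_{g,n}$ onto a universal Picard variety, with fibres of positive dimension. The image of $D^n_\kappa$ lies in the proper closed set of bundles $K_C(-\sum_{i=1}^{g-1}k_{n+i}q_i)$. So $D^n_\kappa$ misses the general fibre, and no non-negative combination of its components is big. The auxiliary moving curves of~\cite{Mullane} lie in general fibres, so this also recovers~\cite[Theorem 1.1]{Mullane}.
\end{rem}

\begin{thebibliography}{99}

\bibitem{ACGH} E.~Arbarello, M.~Cornalba, P.~Griffiths and J.~Harris, \emph{Geometry of algebraic curves, Volume I}, Springer, 1985.

\bibitem{BCGGM} M.~Bainbridge, D.~Chen, Q.~Gendron, S.~Grushevsky and M.~M\"oller, \emph{Compactification of strata of abelian differentials}, Duke Math. J. \textbf{167} (2018).

\bibitem{Boissy} C.~Boissy, \emph{Connected components of the strata of the moduli space of meromorphic differentials}, Comment. Math. Helv. \textbf{90} (2015).

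\bibitem{ChenCoskun} D.~Chen and I.~Coskun, \emph{Extremal effective divisors on $\overline{\mathcal{M}}_{1,n}$}, Math. Ann. \textbf{359} (2014); arXiv:1304.0350.

\bibitem{FarkasVerra} G.~Farkas and A.~Verra, \emph{The classification of universal Jacobians over the moduli space of curves}, Comment. Math. Helv. \textbf{88} (2013); arXiv:1005.5354.

\bibitem{GruZak} S.~Grushevsky and D.~Zakharov, \emph{The double ramification cycle and the theta divisor}, Proc. Amer. Math. Soc. \textbf{142} (2014); arXiv:1206.7001.

\bibitem{HuKeel} Y.~Hu and S.~Keel, \emph{Mori dream spaces and GIT}, Michigan Math. J. \textbf{48} (2000).

\bibitem{Lai} C.-J.~Lai, \emph{Varieties fibered by good minimal models}, Math. Ann. \textbf{350} (2011); arXiv:0912.3012.

\bibitem{Lazarsfeld} R.~Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem{Mullane} S.~Mullane, \emph{On the effective cone of $\overline{\mathcal{M}}_{g,n}$}, Adv. Math. \textbf{320} (2017); arXiv:1701.05893.

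\bibitem{MullaneK} S.~Mullane, \emph{$k$-differentials on curves and rigid cycles in moduli space}, arXiv:1905.03241.

\bibitem{MullaneNP} S.~Mullane, \emph{Non-polyhedral effective cones from the moduli space of curves}, arXiv:2001.08204.

\bibitem{Muller} F.~M\"uller, \emph{The pullback of a theta divisor to $\overline{\mathcal{M}}_{g,n}$}, Math. Nachr. \textbf{286} (2013); arXiv:1203.3102.

\bibitem{Nakayama} N.~Nakayama, \emph{Zariski-decomposition and abundance}, MSJ Memoirs \textbf{14}, Mathematical Society of Japan, 2004.

\end{thebibliography}

\end{document}
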